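\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Xs}{\mathsf{X}}
\newcommand{\Ys}{\mathsf{Y}}
\newcommand{\north}{\mathsf{North}}
\newcommand{\south}{\mathsf{South}}
\newcommand{\east}{\mathsf{East}}
\newcommand{\west}{\mathsf{West}}
\newcommand{\qwalk}{\mathsf{walk}}
\newcommand{\qsay}{\mathsf{say}}
\newcommand{\qdone}{\mathsf{done}}

\title{Collapsing the MSO Hierarchies of Subshifts with Finite Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
T\"orm\"a proved that monadic second-order formulas with universal first-order quantifiers define exactly the $\Pi^0_1$ subshifts of the plane, and that the second-order prefix $\forall \exists$ is enough. We give a simpler proof. The universal variable holds the ordinary space-time diagram of a finite computation. The existential variables compute nothing, and obey four explicit rules. The same rules also collapse the hierarchies in which the variables range over other subshifts.
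\end{abstract}

\keywords{subshift, MSO logic, quantifier alternation}

\section{Introduction}

Forbidding a family of finite patterns in colorings of the grid $\Z^2$ gives a \emph{subshift}. Finite families correspond to the tile sets of Wang \cite{Wa61}, and it has been known since Berger \cite{Be66} that they can force arbitrary computations. Recursively enumerable families give the larger class of $\Pi^0_1$ subshifts. Jeandel and Theyssier \cite{JeTh13} observed that a monadic second-order (MSO) formula defines a subshift if its first-order quantifiers are universal and come last. They asked whether the alternations of the second-order quantifiers produce a strict hierarchy. T\"orm\"a \cite{To14} showed that they do not: the prefix $\forall\exists$ defines every $\Pi^0_1$ subshift, and no prefix defines more.

In this article, we give a simpler proof of T\"orm\"a's theorem. In \cite{To14}, the universal variable marks a square and proposes a transcription of its contents. The existential variable answers with an infinite computation, which shows that the transcription is either wrong or a legal pattern. This takes three purpose-built tile sets. One draws the square and the transcription, one grows computation zones until they meet a defect in the first, and one runs a machine with two modes, which receives the position of an error by signals and computes its address in the transcription.

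We let the universal variable prove that a pattern is \emph{illegal}. Such a proof is a finite computation, so it can be put in a frame, and framed rectangles never interfere with each other. The machine then recites the pattern one letter at a time, showing the two coordinates of each letter as positions on its tape. A wrong letter is therefore exposed by following the four sides of a rectangle. Thus the only tiles we need are those of a standard space-time diagram, and the existential part of the formula can be written out in full.

Several ingredients are borrowed. From \cite{To14} we keep the plan of refuting a transcription at a single letter, and of excusing a malformed configuration by a signal that ends in a defect. A universal variable that names an illegal pattern also appears there, in the setting where it may range over a suitable subshift instead of a full shift. Answering a universally quantified certificate with a route to an error is a common device in distributed decision \cite{FeFrHi16,MoRiSuTh26}. Frames, and the exchange of rows and columns on a diagonal, are familiar from picture languages \cite{GiRe97,GrOlRi12}. The later article \cite{PaTo25} allows existential first-order quantifiers, with which a formula can simply assert that a defect exists. This is not possible in our setting.

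\section{Preliminary Definitions}

\subsection{Patterns and Subshifts}

Let $A$ be a finite alphabet. Elements of $\Z^2$ are \emph{cells}, elements of the compact space $A^{\Z^2}$ (the \emph{full shift}) are \emph{configurations}, and elements of $A^D$ with $D \subset \Z^2$ finite are \emph{patterns}. A pattern $P \in A^D$ \emph{occurs at $\vec v$} in $x$ if $x_{\vec v + \vec w} = P_{\vec w}$ for all $\vec w \in D$. The configurations in which it occurs at $\vec 0$ form the \emph{cylinder} $[P]$. A \emph{subshift} $\Xs$ is the set of configurations that avoid some family of patterns, or equivalently, a closed and translation invariant set. It is an \emph{SFT} if the family can be chosen finite. The patterns that occur in elements of $\Xs$ form its \emph{language} $\B(\Xs)$. Note that $x \notin \Xs$ if and only if some square pattern outside $\B(\Xs)$ occurs in $x$.

\subsection{Logical Formulas}

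We use the extended MSO formulas of \cite{To14}, which are evaluated on a configuration $x \in A^{\Z^2}$. First-order variables range over cells, and \emph{terms} are built from them with the functions $\north$, $\south$, $\east$ and $\west$. A second-order quantifier $\forall Y[\Ys]$ or $\exists Y[\Ys]$ lets $Y$ range over a subshift $\Ys$. The atomic formulas are $t = t'$, $x_t = a$ and $Y_t = b$, for terms $t, t'$ and letters $a, b$. We identify a binary configuration with a set of cells, and write $Y(t)$ for $Y_t = 1$. Every condition on the letters in the $3 \times 3$ square centered at $\vec n$ is expressed by a quantifier-free formula. The set of configurations that satisfy a closed formula $\phi$ is denoted by $\Xs_\phi$.

\subsection{Computability Theory}

We write $\Pi^0_k$ for the universal classes of the arithmetical hierarchy. Thus $\Pi^0_1$ consists of the complements of recursively enumerable sets. By Post's theorem \cite{So87}, the oracle $\emptyset^{(k)}$ decides every $\Pi^0_k$ set, and a set is $\Pi^0_{k+1}$ if and only if its complement can be enumerated with this oracle. A subshift is called $\Pi^0_k$ if its language is. The main theorem only involves the case $k = 0$, where there is no oracle.

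\section{Hierarchies of MSO-Definable Subshifts}

We first define the hierarchies and bound them from above.

\begin{definition}
For a class $C$ of subshifts, a \emph{$C$-u-MSO formula} is a closed formula
\[ Q_1 Y_1[\Ys_1] \cdots Q_r Y_r[\Ys_r] \, \forall \vec n_1 \cdots \forall \vec n_\ell \, \psi \]
with $Q_i \in \{\forall, \exists\}$, $\Ys_i \in C$ and $\psi$ quantifier-free. The class $\bar\Pi_n[C]$ consists of the sets defined by those formulas in which $Q_1 \cdots Q_r$ splits into $n$ alternating blocks, the first one universal. When $C = \{ \{0,1\}^{\Z^2} \}$, we write u-MSO and $\bar\Pi_n$.
\end{definition}

Variables over any full shift $B^{\Z^2}$ may be used in $\bar\Pi_n$: fix a surjection $\{0,1\}^s \to B$, and replace the variable by $s$ binary ones in the same block. The following bound is \cite[Corollary 2]{To14}. We prove it directly, by the usual compactness argument.

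\begin{lemma}
\label{lem:Upper}
For all $k \geq 0$, every $\Pi^0_k$-u-MSO formula $\phi$ defines a $\Pi^0_{k+1}$ subshift. In particular, $\bar\Pi_n \subset \Pi^0_1$ for all $n$.
\end{lemma}

\begin{proof}
All algorithms in this proof have the oracle $\emptyset^{(k)}$. Call a set $U$ \emph{effectively open} if it is the union of an enumerable family of cylinders. The clopen subsets of $U$ can then be enumerated, since each is covered by finitely many of these cylinders.

We regard tuples of configurations as configurations over a product alphabet. The first-order part of $\phi$ fails on an effectively open set of tuples, since each choice of $\vec n_1, \ldots, \vec n_\ell$ contributes a computable clopen set. We now add the second-order quantifiers one by one. Suppose that a formula fails on an effectively open set $U$ of pairs $(x,y)$, and that $y$ is quantified over a $\Pi^0_k$ subshift $\Ys \subset B^{\Z^2}$.
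\begin{itemize}
\item If the quantifier is $\forall$, the new formula fails on the union of those $[P]$ for which $[P] \times [Q] \subset U$ for some $Q \in \B(\Ys)$.
\item If it is $\exists$, then by compactness the new formula fails on the union of those $[P]$ for which $[P] \times B^{\Z^2}$ lies in the effectively open set $U \cup \{ (x,y) \mid y \notin \Ys \}$.
\end{itemize}
Both unions are effectively open, and by induction so is the complement of $\Xs_\phi$. As $\Xs_\phi$ is translation invariant, it is a subshift, and $P \notin \B(\Xs_\phi)$ holds if and only if $[P]$ lies in this complement. These patterns $P$ can be enumerated. \qed
\end{proof}

\section{The u-MSO Hierarchy}

This section is devoted to the main theorem.

\begin{theorem}[Theorem 3 of \cite{To14}]
\label{thm:Main}
If $n \geq 2$, then $\bar\Pi_n = \Pi^0_1$.
\end{theorem}

Fix a $\Pi^0_1$ subshift $\Xs \subset A^{\Z^2}$. Let $M$ be a nondeterministic Turing machine with one tape, indexed by $\N$, on which an extra track can hold a \emph{star}. Initially the tape contains an end marker $\vdash$ followed by blanks, and the head is at position $0$ in the state $\qwalk$. The machine works in three stages.
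\begin{enumerate}
\item In the state $\qwalk$ it moves right at every step, until it chooses to leave this state at some position $m \geq 0$.
\item It guesses a pattern $P \in A^{[0,m]^2}$, and enumerates the complement of $\B(\Xs)$ until $P$ appears.
\item For each $(i,j) \in [0,m]^2$ in turn, it puts a star at position $j$, goes to position $i$, spends one step there in the state $\qsay_a$ with $a = P_{(i,j)}$, and erases the star. Finally it enters the state $\qdone$, where it idles.
\end{enumerate}
The star and the named states are used for nothing else.

An \emph{instruction} of $M$ consists of a state, a scanned symbol, and the action to be taken. Let the alphabet $B$ consist of the tape symbols, the instructions, and a new letter $\#$. The \emph{diagram} of a run has at the cell $(i,t)$ the instruction executed at time $t$ if the head is then at position $i$, and the tape symbol at that time and position otherwise. Take a rectangle $[0,w-1] \times [0,h-1]$ of a diagram, such that every row contains the head and the top row has the state $\qdone$. Surround it by a frame of $\#$-letters, one cell thick. We call the result a \emph{board}, and the pattern $P$ guessed in the run is the \emph{pattern of the board}. A board has the following properties.
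\begin{itemize}
\item The state $\qwalk$ appears exactly at the cells $(j,j)$ with $0 \leq j \leq m$. In particular, $[0,m]^2$ lies inside the frame.
\item If the state $\qsay_a$ appears at $(i,t)$, then row $t$ has a unique starred cell $(j,t)$, and $P_{(i,j)} = a$. We call $(i,t)$ a \emph{claim about $(i,j)$}. There is a claim about every cell of $[0,m]^2$.
\end{itemize}

Now let $y \in B^{\Z^2}$ be arbitrary. A cell is \emph{dead} if its letter is $\#$, and \emph{live} otherwise. A \emph{corner} is a live cell whose west and south neighbors are dead. A \emph{defect} is a live cell $\vec n$ that violates one of the usual local rules for framed diagrams:
\begin{enumerate}
\item[(a)] The live cells of the $3 \times 3$ square centered at $\vec n$ form a rectangle.
\item[(b)] If $\south(\vec n)$ is dead, then $y_{\vec n}$ is blank, unless $\vec n$ is a corner, in which case it is an instruction for the state $\qwalk$ and the symbol $\vdash$.
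\item[(c)] If $\north(\vec n)$ is live, then its tape symbol and its state (or lack of one) are those that result from the letters at $\west(\vec n)$, $\vec n$ and $\east(\vec n)$. In this case at most one of these three is an instruction, and $y_{\vec n}$ does not move the head to a dead cell.
\item[(d)] If $\north(\vec n)$ is dead and $y_{\vec n}$ is an instruction, then its state is $\qdone$.
\end{enumerate}
A board contains no defects. For the converse, let $K(\vec n)$ be the set of cells reachable from $\vec n$ by a path of live cells that only steps north and east. It contains $\vec n$ if $\vec n$ is live, and is empty otherwise.

\begin{lemma}
\label{lem:Board}
If $\vec v$ is a corner of $y$, and $K(\vec v)$ is finite and contains no defects, then a board occurs at $\vec v$ in $y$.
\end{lemma}

\begin{proof}
Consider a horizontal segment of $K(\vec v)$ together with a dead cell at each end. Applying (a) along it, we see that the segment just above it is either entirely dead or live in exactly the same columns. The same goes for the segment just below. As $K(\vec v)$ is finite, the corner $\vec v$ begins such a segment, and the one below it is entirely dead. Going up, we meet segments of the same shape, and after finitely many steps an entirely dead one. Hence $K(\vec v)$ is a framed rectangle. Its bottom row starts a run of $M$ by (b), each further row continues the run by (c), and the top row has the state $\qdone$ by (d). \qed
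\end{proof}

We come to the formula. It has a universal variable $Y$ over $B$, four binary existential variables $E, T, S, R$, and an existential variable $V$ over $A$. The set $E$ leads from every corner to infinity, to a defect, or to a false claim. The other four variables check that the claim is false, as shown in Figure~\ref{fig:Board}. The predicates $\mathsf{live}$, $\mathsf{corner}$, $\mathsf{defect}$, $\mathsf{star}$, $\qwalk$ and $\qsay_a$ refer to $Y$ and are quantifier-free. We put
\[ \mathsf{refuted}(\vec n) \;=\; T(\vec n) \wedge \bigvee_{a \in A} \big( \qsay_a(\vec n) \wedge V_{\vec n} \neq a \big), \]
and let $\psi$ be the conjunction of the following four rules.
\begin{align*}
\psi_1 : \quad & \big( \mathsf{live}(\vec n) \wedge \mathsf{live}(\east(\vec n)) \Rightarrow T_{\vec n} = T_{\east(\vec n)} \wedge R_{\vec n} = R_{\east(\vec n)} \big) \\
& \wedge \big( \mathsf{live}(\vec n) \wedge \mathsf{live}(\north(\vec n)) \Rightarrow S_{\vec n} = S_{\north(\vec n)} \wedge V_{\vec n} = V_{\north(\vec n)} \big) \\
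\psi_2 : \quad & \big( T(\vec n) \wedge \mathsf{star}(\vec n) \Rightarrow S(\vec n) \big) \wedge \big( S(\vec n) \wedge \qwalk(\vec n) \Rightarrow R(\vec n) \big) \\
& \wedge \big( R(\vec n) \Rightarrow V_{\vec n} = x_{\vec n} \big) \\
\psi_3 : \quad & \big( \mathsf{corner}(\vec n) \Rightarrow E(\vec n) \big) \wedge \big( E(\vec n) \Rightarrow \mathsf{live}(\vec n) \big) \\
\psi_4 : \quad & E(\vec n) \Rightarrow E(\north(\vec n)) \vee E(\east(\vec n)) \vee \mathsf{defect}(\vec n) \vee \mathsf{refuted}(\vec n)
\end{align*}

\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[scale=.42]
\fill[black!20] (-1.2,-1.2) rectangle (14.2,12.7);
\draw[fill=white] (-.5,-.5) rectangle (13.5,12);
\draw[dashed] (-.5,8.5) -- (8.5,8.5) -- (8.5,-.5);
\draw[thick,dotted] (0,0) -- (8,8);

\draw[very thick,->] (6.5,10.3) -- node[below] {$T$} (2.8,10.3);
\draw[very thick,->] (2.5,10.3) -- node[left] {$S$} (2.5,2.8);
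\draw[very thick,->] (2.5,2.5) -- node[above,pos=.6] {$R$} (6.2,2.5);
\draw[very thick,->] (6.5,2.5) -- node[right,pos=.3] {$V$} (6.5,10);

\foreach \a/\b in {6.5/10.3,2.5/10.3,2.5/2.5,6.5/2.5}{
  \fill (\a,\b) circle (.18);
}
\node[right] at (6.7,10.3) {claim $(i,t)$};
\node[above] at (2.5,10.4) {star $(j,t)$};
\node[below] at (3.1,2.3) {$(j,j)$};
\node[below] at (6.5,2.3) {$(i,j)$};
\end{tikzpicture}
\end{center}
\caption{Checking a claim about $(i,j)$. The frame of the board is gray, the dashed line bounds the square $[0,m]^2$, and the dotted diagonal is the trace of the state $\qwalk$.}
\label{fig:Board}
\end{figure}

A board that occurs at $\vec v$ in $y$ is \emph{correct for $x$} if its pattern occurs at $\vec v$ in $x$.

\begin{lemma}
\label{lem:Refute}
Let $x \in A^{\Z^2}$, and let $y \in B^{\Z^2}$ be the value of $Y$. There exist $E, T, S, R, V$ satisfying $\forall \vec n \, \psi$ if and only if no board in $y$ is correct for $x$.
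\end{lemma}

\begin{proof}
When discussing a board, we take its corner as the origin.

Suppose that $\psi$ holds everywhere, and consider a board in $y$ with pattern $P$. By $\psi_3$, the set $E$ contains its corner and avoids its frame. Among the cells of the board that lie in $E$, choose $(i,t)$ with $i + t$ maximal. It is not a defect, so by $\psi_4$ it is refuted. This means that it is a claim about some $(i,j)$, that $T(i,t)$ holds, and that $V_{(i,t)} \neq P_{(i,j)}$. Using $\psi_1$ and $\psi_2$ alternately, we obtain
\[ T(j,t), \quad S(j,t), \quad S(j,j), \quad R(j,j), \quad R(i,j), \quad x_{(i,j)} = V_{(i,j)} = V_{(i,t)}. \]
Thus $x_{(i,j)} \neq P_{(i,j)}$, and the board is not correct.

Conversely, suppose that no board is correct. In each board, choose a cell $(i,j)$ at which its pattern differs from $x$, and a claim $(i,t)$ about it. On the live cells of the board, let $T$ be row $t$, let $S$ be column $j$, let $R$ be row $j$, and put $V_{(p,q)} = x_{(p,j)}$. These cells form a connected component of the set of live cells, so the definitions for different boards do not conflict. On all remaining cells, let $T, S, R$ be false and $V$ constant. Then $\psi_1$ holds. So does $\psi_2$, because in each board the only star of row $t$ is at $(j,t)$, and the only $\qwalk$ of column $j$ is at $(j,j)$. Moreover, the chosen claims are refuted.

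Let $E$ be the set of those $\vec n$ for which $K(\vec n)$ is infinite, contains a defect, or contains a refuted cell. Such cells are live, so that $K(\vec n) = \{\vec n\} \cup K(\north(\vec n)) \cup K(\east(\vec n))$, which gives $\psi_4$. If a corner $\vec v$ were not in $E$, then a board would occur at $\vec v$ by Lemma~\ref{lem:Board}, and its chosen claim would be a refuted cell of $K(\vec v)$, a contradiction. This gives $\psi_3$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:Main}]
Let $\phi = \forall Y \, \exists E \, \exists T \, \exists S \, \exists R \, \exists V \, \forall \vec n \, \psi$, where all second-order variables range over full shifts. A board can be placed anywhere in $Y$, so by Lemma~\ref{lem:Refute}, the formula $\phi$ fails on $x$ if and only if the pattern of some board occurs in $x$. The patterns of boards are exactly the square patterns outside $\B(\Xs)$. Hence $\Xs_\phi = \Xs$, and $\Pi^0_1 \subset \bar\Pi_2$. Dummy quantifiers give $\bar\Pi_2 \subset \bar\Pi_n$, and Lemma~\ref{lem:Upper} gives $\bar\Pi_n \subset \Pi^0_1$. \qed
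\end{proof}

\section{Other $C$-u-MSO Hierarchies}

Lemmas~\ref{lem:Board} and~\ref{lem:Refute} do not depend on how $M$ obtains $P$ in stage 2, nor on what it does after reaching $\qdone$. The remaining collapse results of \cite{To14} therefore follow by restricting the range of $Y$.

\begin{theorem}[Theorem 4 of \cite{To14}]
If $n \geq 2$, then $\bar\Pi_n[\Pi^0_k] = \Pi^0_{k+1}$ for every $k \geq 1$, and $\bar\Pi_n[\mathrm{SFT}] = \Pi^0_2$.
\end{theorem}

\begin{proof}
Since SFTs are $\Pi^0_1$, both upper bounds follow from Lemma~\ref{lem:Upper}. Let $\Xs$ be a $\Pi^0_{k+1}$ subshift, and choose a $\Pi^0_k$ predicate $G$ such that $P \notin \B(\Xs)$ if and only if $G(P,e)$ holds for some $e \in \N$. Change stage 2 so that $M$ only guesses $P$ and $e$, and keeps them on its tape. Call a board \emph{genuine} if $G(P,e)$ holds. It suffices to find a subshift $\Ys$ of the required class such that the boards occurring in $\Ys$ are exactly the genuine ones. Indeed, by Lemma~\ref{lem:Refute}, the formula $\phi$ with the quantifier $\forall Y[\Ys]$ then defines $\Xs$.

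For the class $\Pi^0_k$, give $M$ a tape symbol that it never uses, and define $\Ys \subset B^{\Z^2}$ by forbidding the boards that are not genuine. A pattern containing no forbidden board extends to an element of $\Ys$, by filling the rest of the plane with the unused symbol. Thus a pattern is in $\B(\Ys)$ if and only if each of the finitely many boards in it is genuine. This is a $\Pi^0_k$ condition, and every genuine board satisfies it.

For the class of SFTs we have $k = 1$. Instead of idling in $\qdone$, let $M$ continue deterministically in new states, running forever if $G(P,e)$ holds and getting stuck otherwise. Let $\Ys$ be the SFT of those pairs $(y,y') \in (B \times B)^{\Z^2}$ such that
\begin{itemize}
\item $y'$ has no defects, and its live cells have live north and east neighbors, and
\item $y'$ agrees with $y$ on the live cells of $y$, and every corner of $y$ is a corner of $y'$.
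\end{itemize}
The formula reads only the layer $y$. Suppose that a board occurs at $\vec v$ in $y$. Then the quadrant $\vec v + \N^2$ is live in $y'$, and by (a) it is bordered by dead cells. By (b) and (c) it holds the diagram of an infinite run. This run extends the one on the board, so the board is genuine. Conversely, given a genuine board, let $y$ contain the board and $y'$ the diagram of its infinite run, both with $\#$ everywhere else. Then $(y,y') \in \Ys$. \qed
\end{proof}

\end{document}
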